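\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Riemann problem for the Baer--Nunziato model with arbitrary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Riemann problem for the seven-equation Baer--Nunziato model with stiffened gas laws. The jump of the volume fractions is viewed as a porous particle crossed by the gas, and the nonconservative products are defined by thickening it. We prove that a self-similar entropy solution exists for all data with positive densities and volume fractions, provided that vacuum and resonant waves are allowed. We also prove that, whatever the size of the data, there is at most one solution without vacuum in which the gas enters the jump at subsonic speed. Two examples show that vacuum cannot be avoided in the first result and that the subsonic condition cannot be dropped in the second.
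\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with the two-phase flow model of Baer and Nunziato~\cite{BN86}. A gas (index $g$) moves through a compressible granular solid (index $s$). Phase $i\in\{g,s\}$ has volume fraction $\alpha_i$, density $\rho_i$, velocity $u_i$, pressure $p_i$ and total energy $E_i=e_i+u_i^2/2$, with $\alpha_g+\alpha_s=1$. In one dimension and without relaxation terms, the equations are
\begin{equation}\label{BN}
\begin{cases}
\partial_t\alpha_g+u_s\partial_x\alpha_g=0,\\
\partial_t(\alpha_i\rho_i)+\partial_x(\alpha_i\rho_iu_i)=0,\\
\partial_t(\alpha_i\rho_iu_i)+\partial_x(\alpha_i\rho_iu_i^2+\alpha_ip_i)=p_g\,\partial_x\alpha_i,\\
\partial_t(\alpha_i\rho_iE_i)+\partial_x\big(\alpha_iu_i(\rho_iE_i+p_i)\big)=p_gu_s\,\partial_x\alpha_i.
\end{cases}
\end{equation}
We use the stiffened gas laws $p_i=(\gamma_i-1)\rho_ie_i-\gamma_i\pi_i$, with constants $\gamma_i>1$ and $\pi_i\geq0$. The initial data are constant on $\{x<0\}$ and on $\{x>0\}$ (indices $L$ and $R$), and we only assume that on both sides
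\begin{equation}\label{data}
0<\alpha_i<1,\qquad \rho_i>0,\qquad p_i+\pi_i>0 .
\end{equation}

The waves of~\eqref{BN} were described by Embid and Baer~\cite{EB92}. The volume fractions jump across only one of them, the solid contact, which moves with the solid. Andrianov and Warnecke~\cite{AW04} built exact solutions by prescribing the intermediate states and deducing the data. Direct iterative solvers are due to Schwendeman, Wahle and Kapila~\cite{SWK06}, who also analyzed the contact as a thin layer, and to Deledicque and Papalexandris~\cite{DP07}. Data with several solutions and data for which no solution is found have both been reported, and Lei and Li~\cite[Section 2.2]{LL21} describe this issue as unresolved. Thanh and Cuong~\cite{TC15} proved existence for a model of this type, for a set of data given by the implicit function theorem. For relaxation approximations of~\eqref{BN}, whose fields are all linearly degenerate, the subsonic Riemann problem has been reduced to a monotone scalar equation~\cite{CHSS14,CHS17,S19}. If the solid is frozen, one recovers the flow in a duct with a discontinuous section, which is well understood~\cite{LT03,AW04b,HHW12}. For~\eqref{BN} itself, to our knowledge, neither existence for arbitrary data nor uniqueness of large subsonic solutions has been proved.

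We borrow our method from Aguillon~\cite{A15}, who solved the Riemann problem for an isothermal gas crossing a point particle of prescribed speed. Building on~\cite{IT92,GLF04,LST08}, she gives the particle a positive thickness and computes the traveling waves inside it, including those that contain a shock. Their end states form a set, the germ, which does not depend on the thickening. The problem is then to intersect the germ with the states accessible from the two sides. A solid contact is a particle of this kind, but its speed $v$ is unknown. It is determined by a balance between the solid pressures and the force exchanged with the gas. This force may be a multivalued function of $v$, and the wave pattern changes with $v$, so the intermediate value theorem does not apply. We get around this by taking as a second unknown a parameter which locates the gas shock, upstream of the thickened contact or inside it. All the wave patterns then become solutions of one variational inequality on a rectangle.

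The paper is organized as follows. In Section~\ref{Sdef} we compute the germ and define the solutions. Section~\ref{SRiemann} contains the two main results. Theorem~\ref{Texist} states that a solution exists for all data satisfying~\eqref{data}. Theorem~\ref{Tunique} gives uniqueness among the solutions in which the gas enters the contact at subsonic speed. It rests on the fact that the force is then a monotone function of $v$, even behind arbitrarily strong shocks. In Section~\ref{Ssharp} we show that uniqueness fails in the supersonic case, even away from resonance, and that some data admit no solution without vacuum. The computation behind the monotonicity is given in the appendix. We do not consider data in which a phase is absent, nor more general equations of state.

\section{Definition of the solutions}\label{Sdef}

\subsection{Reduction to ideal gases}
From now on, $p_i$ and $\rho_ie_i$ stand for $p_i+\pi_i$ and $\rho_ie_i-\pi_i$. Both phases then follow the ideal gas law $p_i=(\gamma_i-1)\rho_ie_i$, with sound speed $c_i=\sqrt{\gamma_ip_i/\rho_i}$. By the first equation of~\eqref{BN}, the gas equations are unchanged. In the right-hand sides of the solid equations, $p_g$ is replaced by $p_g+\beta$, where $\beta=\pi_s-\pi_g$.

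A \emph{state} of a phase is either a triple $U=(\rho,u,p)$ with $\rho,p>0$, or the vacuum $\rho=p=0$, whose velocity is disregarded. We omit the index $g$ and write $a=\alpha_g$. If $a_L=a_R$, the two phases solve independent Euler equations, so we assume that $a_L\neq a_R$. We call \emph{reflection} the symmetry which changes the signs of $x$ and of the velocities and exchanges $L$ and $R$.

\subsection{How the gas crosses a thickened contact}
Fix a speed $v$. For a gas state other than the vacuum, at a point where the gas fraction is $a$, we set
\[
w=u-v,\qquad j=a\rho w,\qquad \Pi=a(p+\rho w^2),\qquad H=\frac{c^2}{\gamma-1}+\frac{w^2}{2}.
\]
In the vacuum, $j=\Pi=0$. We use the classical variables of steady gas dynamics~\cite{CF48}: with $\nu=\frac{\gamma-1}{\gamma+1}$, the critical speed, the reduced speed and the stagnation pressure are
\[
c_*=\sqrt{2\nu H},\qquad \lambda=\frac{|w|}{c_*}\in[0,\nu^{-1/2}),\qquad p^0=p\,(1-\nu\lambda^2)^{-\frac{\gamma}{\gamma-1}} .
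\]
We have $c^2=\frac{\gamma+1}{2}c_*^2(1-\nu\lambda^2)$. Hence the Mach number $|w|/c=M(\lambda)$ is an increasing function of $\lambda$, and $M(1)=1$. The words subsonic, sonic and supersonic mean $\lambda<1$, $\lambda=1$ and $\lambda>1$. The entropy depends only on $c_*$ and $p^0$. Let
\[
q(\lambda)=\lambda\left(\frac{1-\nu\lambda^2}{1-\nu}\right)^{\frac1{\gamma-1}},\qquad f(\lambda)=(1+\lambda^2)(1-\nu\lambda^2)^{\frac1{\gamma-1}} .
\]
The function $q$ increases from $0$ to $1$ on $[0,1]$ and decreases from $1$ to $0$ on $[1,\nu^{-1/2})$. The function $f$ increases on $[0,1]$. For a constant $C_\gamma>0$,
\begin{equation}\label{stag}
|j|c_*=C_\gamma\, a\,p^0q(\lambda),\qquad \Pi=a\,p^0f(\lambda),
\end{equation}
and when $j\ne0$,
\begin{equation}\label{prandtl}
ap=\frac{\gamma+1}{2\gamma}|j|c_*\Big(\frac1\lambda-\nu\lambda\Big),\qquad \Pi=\frac{\gamma+1}{2\gamma}|j|c_*\Big(\frac1\lambda+\lambda\Big).
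\end{equation}

We now replace the jump of $a$ by a continuous function of $\xi=x-vt$, equal to $a_L$ for $\xi\le-\eps$ and to $a_R$ for $\xi\geq\eps$, and of class $\mathcal C^1$ with $a'\neq0$ in between. The first equation of~\eqref{BN} forces $u_s=v$ in the layer. For functions of $\xi$, the gas equations become
\begin{equation}\label{layer}
j'=0,\qquad \Pi'=p\,a',\qquad (jH)'=0 .
\end{equation}
A \emph{profile} is a piecewise continuous weak solution of~\eqref{layer} which is $\mathcal C^1$ outside a finite set, is constant on $\{\xi<-\eps\}$ and on $\{\xi>\eps\}$, and whose jumps satisfy the entropy condition. Its two constant values are its \emph{end states}.

\begin{defi}\label{Dgerm}
The germ $\mathcal G(v)$ is the set of pairs $(U_-,U_+)$ of gas states, taken with the fractions $a_L$ and $a_R$, such that $j_-=j_+=:j$ and the following holds.
\begin{itemize}
\item If $j=0$, then $p_-=p_+$.
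\item If $j>0$, then $c_{*-}=c_{*+}$, and either
\begin{equation}\label{G1}
(\lambda_--1)(\lambda_+-1)\geq0\quad\text{and}\quad a_Lq(\lambda_-)=a_Rq(\lambda_+),
\end{equation}
or $\lambda_+\le1\le\lambda_-$ and there exist $b$ in the closed interval with ends $a_L$, $a_R$ and $\lambda_b\in[1,\nu^{-1/2})$ such that
\begin{equation}\label{G2}
a_Lq(\lambda_-)=b\,q(\lambda_b),\qquad b\,q(1/\lambda_b)=a_Rq(\lambda_+).
\end{equation}
\item If $j<0$, the reflected pair satisfies the previous item.
\end{itemize}
The \emph{force} of the pair is $F=\Pi_+-\Pi_-$.
\end{defi}

\begin{prop}\label{Pgerm}
For any thickening as above, $\mathcal G(v)$ is the set of pairs of end states of profiles, and $F=\int p\,a'\,d\xi$. When $j>0$, the quantities $aq(\lambda)$ and $p^0$ are constant wherever the profile is continuous. A profile with $j>0$ has at most one jump, which takes $\lambda>1$ to $1/\lambda$ and multiplies $p^0$ by $q(\lambda)/q(1/\lambda)$.
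\end{prop}

\begin{proof}
The flux $j$ is constant. If $j=0$, then $\Pi=ap$, and~\eqref{layer} says that $p$ is constant. Let $j>0$. Then $c_*$ is constant. Where the profile is smooth, \eqref{prandtl} turns $\Pi'=pa'$ into
\[
\frac{a'}{a}=\frac{\lambda^2-1}{\lambda(1-\nu\lambda^2)}\,\lambda'=-\frac{(q(\lambda))'}{q(\lambda)} .
\]
So $aq(\lambda)$ is constant, and so is $p^0$ by~\eqref{stag}. On an interval of continuity inside the layer, $q(\lambda)$ is strictly monotone and cannot reach its maximum at an interior point. Thus $\lambda$ stays on one side of $1$. At a jump $\Pi$ is continuous, so $\lambda$ becomes $1/\lambda$ by~\eqref{prandtl}, and the entropy condition requires $\lambda>1$ on the left. There is therefore at most one jump. We get~\eqref{G1} if there is none, and~\eqref{G2} if there is one at the point where $a=b$.

Conversely, given~\eqref{G1} or~\eqref{G2}, we solve $aq(\lambda)=\text{constant}$ on the appropriate branch of $q$ in each part of the layer. This is possible since $a$ is monotone and the constant does not exceed $a$ at either end of that part. The formula for $F$ follows by integrating~\eqref{layer}.
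\end{proof}

The function $-\ln q$ plays here the part of the function $F_\alpha$ of~\cite{A15}.

\subsection{Solutions of the Riemann problem}
Let $W(x/t;U,U')$ be the classical solution of the Riemann problem for the Euler equations of one phase~\cite[Chapter 4]{T09}. It exists for all states. It consists of a $1$-wave, a contact or a vacuum region, and a $3$-wave. A \emph{left trace} at speed $v$ is a state $U_-=W(v^-;U_L,U)$ for some $U$, and a \emph{right trace} is a state $U_+=W(v^+;U,U_R)$ for some $U$. The trace determines the classical solution on its side of the line $x=vt$, where it equals $W(\cdot;U_L,U_-)$ or $W(\cdot;U_+,U_R)$.

A \emph{gas flow} at speed $v$ is a pair in $\mathcal G(v)$ made of a left trace and a right trace. It has \emph{subsonic entry} if $j=0$, or if its upstream trace ($U_-$ when $j>0$, $U_+$ when $j<0$) is subsonic.

In the layer, the solid equations reduce to $(\alpha_sp_s)'=-(p+\beta)a'$. Integrating this relation leads to the following definition.

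\begin{defi}\label{Dsol}
A solution of the Riemann problem consists of a speed $v$, a gas flow at speed $v$ with force $F$, and left and right solid traces at speed $v$, each of which is the vacuum or has velocity $v$, such that
\begin{equation}\label{balance}
\alpha_{s,R}\,p_{s,+}-\alpha_{s,L}\,p_{s,-}+\beta(a_R-a_L)+F=0 .
\end{equation}
On each side of the line $x=vt$, the volume fractions keep their initial values and each phase is the classical solution determined by its trace.
\end{defi}

\begin{rem}
In the original variables, \eqref{balance} is the Rankine--Hugoniot relation for the total momentum. Since $jH$ is conserved, the relation for the total energy is $v$ times~\eqref{balance}. A solution thus conserves both masses, the total momentum and the total energy, and it satisfies the entropy inequality of each phase. Relations~\eqref{G1} and~\eqref{balance} express the constancy of the usual Riemann invariants of the solid contact~\cite{EB92,AW04}. Relation~\eqref{G2} describes the resonant wave in which a gas shock travels with the contact.
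\end{rem}

\section{Riemann problem for arbitrary data}\label{SRiemann}
The aim of this section is to prove the two following theorems.

\begin{thm}\label{Texist}
For all initial data satisfying~\eqref{data}, the Riemann problem for~\eqref{BN} has a solution.
\end{thm}

\begin{thm}\label{Tunique}
Consider any data satisfying~\eqref{data}. Suppose that a solution has subsonic entry and that at least one of its two solid traces is not the vacuum. Then it is the only solution with subsonic entry. In particular, there is at most one solution with subsonic entry and without vacuum.
\end{thm}

We describe the traces in Section~\ref{Sacc} and parametrize the gas flows in Section~\ref{Spar}. The theorems are proved in Sections~\ref{Sexist} and~\ref{Sunique}.

\subsection{Accessible states on both sides of the contact}\label{Sacc}
We recall the $1$-wave curve $U_1(p)=(\rho_1(p),u_1(p),p)$ issued from $U_L$, see~\cite[Chapter 4]{T09}. Its sound speed is denoted by $c_1(p)$. For $0\le p\le p_L$ the wave is a rarefaction, and
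\[
\rho_1=\rho_L(p/p_L)^{1/\gamma},\qquad u_1=\bar v_L-\frac{2c_1}{\gamma-1},\qquad\text{where } \bar v_L=u_L+\frac{2c_L}{\gamma-1}.
\]
For $p>p_L$ it is a shock of speed $\sigma_1=u_L-m/\rho_L=u_1-m/\rho_1$, and
\begin{equation}\label{shock}
\rho_1=\rho_L\frac{(\gamma+1)p+(\gamma-1)p_L}{(\gamma-1)p+(\gamma+1)p_L},\quad u_1=u_L-\frac{p-p_L}{m},\quad m^2=\frac{\rho_L}{2}\big((\gamma+1)p+(\gamma-1)p_L\big).
\end{equation}
The curve is $\mathcal C^1$ for $p>0$. The function $u_1$ decreases from $\bar v_L$ to $-\infty$, with $u_1'<0$, while $c_1$ increases from $0$ and $\sigma_1$ decreases from $u_L-c_L$.

For $\lambda\in[0,1]$ and $v<\bar v_L$, let $P(v,\lambda)>0$ be the unique solution $p$ of
\[
u_1(p)-M(\lambda)\,c_1(p)=v .
\]
Then $U_1(P(v,\lambda))$ has $w\geq0$ and reduced speed $\lambda$. We set $P(v,\lambda)=0$ for $v\geq\bar v_L$. The function $P$ is continuous on $\R\times[0,1]$, and strictly decreasing in each variable where it is positive. We write $P_L(v)=P(v,0)$ for the pressure on a piston of speed $v$.

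By reflection we obtain the piston pressure $P_R$ on the right. It vanishes for $v\le\bar v_R=u_R-2c_R/(\gamma-1)$, is $\mathcal C^1$ with $P_R'>0$ for $v>\bar v_R$, and tends to $+\infty$. Finally, we define $\Lambda(v)$ as the reduced speed of $U_L$ if $v<u_L-c_L$, and as $1$ otherwise. The function $\Lambda\ge1$ is continuous and nonincreasing.

\begin{lemma}\label{Ltraces}
Let $v\in\R$.
\begin{enumerate}
\item Exactly one left trace is the vacuum or has velocity $v$, and its pressure is $P_L(v)$. The same holds on the right, with $P_R(v)$.
\item Left traces with $u>v$ exist only if $v<\bar v_L$. They are the states $U_1(P(v,\lambda))$ with $0<\lambda<1/\Lambda(v)$, and one more state $U^\sharp(v)$, of reduced speed $\Lambda(v)$. If $\Lambda(v)=1$, then $U^\sharp(v)=U_1(P(v,1))$. If $\Lambda(v)>1$, then $U^\sharp(v)=U_L$, and a shock of speed $v$ joins it to $U_1(P(v,1/\Lambda(v)))$.
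\item Let $U$ be a state with $u>v$, and set $\Delta(U)=p-P_R(u)$. If $U$ is subsonic, it is a right trace if and only if $\Delta(U)=0$. If it is sonic, it is a right trace if and only if $\Delta(U)\geq0$. If it is supersonic, it is a right trace as soon as $\Delta(\tilde U)>0$, where $\tilde U$ is the state behind the shock of speed $v$ issued from $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the contact or a part of the $3$-wave of a classical solution is slower than $v$, then the trace at $v^-$ has $u<v$. The left traces in the first two items are thus joined to $U_L$ by a $1$-wave alone, lying in $\{x/t<v\}$. This gives the first item.

If $v\geq u_L-c_L$, all the $1$-shocks are slower than $v$, and a rarefaction is allowed if and only if its end state has $u-c\le v$. If $v<u_L-c_L$, the only choices are the absence of wave and the shocks stronger than the one of speed $v$. The latter leads to the reduced speed $1/\Lambda(v)$ by~\eqref{prandtl}. As $P$ decreases in $\lambda$, the second item follows.

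For the third item, observe that $\Delta$ is a strictly increasing function of the pressure along any $1$-wave curve. In a classical solution with right datum $U_R$, it vanishes at the end of the $1$-wave and at all the states that follow. Let $U$ be a right trace with $u>v$. If no part of the $1$-wave is faster than $v$, then $\Delta(U)=0$. If $U$ is followed by a $1$-shock, it is supersonic. If it is followed by a $1$-rarefaction, it is sonic or supersonic and $\Delta(U)>0$. This proves the necessary conditions.

Conversely, the $1$-wave of $W(\cdot;U,U_R)$ is trivial if $\Delta(U)=0$, and is a rarefaction starting at speed $u-c$ if $\Delta(U)>0$. If $\Delta(\tilde U)>0$, it is trivial, a rarefaction, or a shock that is weaker, hence faster, than the one leading to $\tilde U$. In each case of the statement, $W(v^+;U,U_R)=U$.
\end{proof}

Let $P_L^s$ and $P_R^s$ be the piston pressures of the solid. By the first item, the solid traces are determined by $v$, and~\eqref{balance} reads
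\begin{equation}\label{Psi}
\Psi(v)+F=0,\qquad \Psi(v)=\alpha_{s,R}P_R^s(v)-\alpha_{s,L}P_L^s(v)+\beta(a_R-a_L).
\end{equation}
The function $\Psi$ is continuous and nondecreasing, and $\Psi(\pm\infty)=\pm\infty$.

\subsection{Parametrization of the gas flows}\label{Spar}
To each $(v,\theta)\in\R\times[0,2]$ we attach a candidate for a gas flow with $j\geq0$. For fixed $v$, this follows the merged wave curve of~\cite{GLF04,A15}. The difference is that we continue the construction when the gas is unable to cross the contact, in order to obtain continuous functions on the whole strip. We write $\Lambda=\Lambda(v)$.

\begin{itemize}
\item For $0\le\theta<1$, there is no shock in the layer. We set
\[
\lambda_-=\theta/\Lambda,\qquad U_-=U_1(P(v,\lambda_-)),\qquad \tau=1 .
\]
\item For $1\le\theta\le2$, a shock is placed at the fraction $b=a_L+(\theta-1)(a_R-a_L)$. We set $\lambda_-=\Lambda$ and $U_-=U^\sharp(v)$, and we define $\lambda_b\geq1$ and $\tau$ by
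\[
q(\lambda_b)=\min\Big(1,\frac{a_Lq(\Lambda)}{b}\Big),\qquad \tau=\frac{q(\lambda_b)}{q(1/\lambda_b)} .
\]
\end{itemize}
When $v\geq\bar v_L$, the state $U_-$ is the vacuum. We then keep these values of $\lambda_-$ and $\tau$, and we set $c_*=p^0_-=0$. In all cases, the exit state $U_+$ is given the same $c_*$ as $U_-$, and is defined by
\[
K=\frac{a_Lq(\lambda_-)}{\tau a_R},\qquad q(\lambda_+)=\min(1,K),\quad \lambda_+\le1,\qquad u_+=v+\lambda_+c_*,\qquad p_+^0=\tau p^0_- .
\]
With $\Pi_\pm$ given by~\eqref{stag}, we put
\[
\Delta=p_+-P_R(u_+),\qquad G=\min(1-K,\tanh\Delta),\qquad \Phi=\Pi_+-\Pi_-+(a_R-a_L)\max(-\Delta,0).
\]

The functions $G$ and $\Phi$ are continuous on $\R\times[0,2]$. Only the line $\theta=1$ needs a comment. There, the limit of $U_-$ as $\theta\to1^-$ is either $U^\sharp(v)$ or the state behind the shock of speed $v$ issued from it. By Proposition~\ref{Pgerm}, the two definitions give the same $c_*$, $\Pi_-$, $K$ and $p_+^0$. At $\theta=0$ we have
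\begin{equation}\label{theta0}
G(v,0)=\tanh\big(P_L(v)-P_R(v)\big),\qquad \Phi(v,0)=(a_R-a_L)\max\big(P_L(v),P_R(v)\big).
\end{equation}
Let $\hat G$ and $\hat\Phi$ be the same functions for the reflected data. For $\theta\in[-2,0]$ we set
\[
G(v,\theta)=-\hat G(-v,-\theta),\qquad \Phi(v,\theta)=-\hat\Phi(-v,-\theta).
\]
The two definitions agree at $\theta=0$ by~\eqref{theta0}. So $G$ and $\Phi$ are continuous on $\R\times[-2,2]$.

\begin{lemma}\label{Lvi}
Suppose that one of the following holds:
\begin{equation}\label{VI}
G(v,\theta)=0;\qquad \theta=2\ \text{ and }\ G(v,\theta)>0;\qquad \theta=-2\ \text{ and }\ G(v,\theta)<0 .
\end{equation}
Then there is a gas flow at speed $v$ whose force is $\Phi(v,\theta)$.
\end{lemma}

\begin{proof}
Reflection changes the sign of the force, so we may assume that $\theta\geq0$. Then $G\geq0$, that is, $K\le1$ and $\Delta\geq0$. In particular $\Phi=\Pi_+-\Pi_-$.

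If $\theta=0$, then $P_L(v)=P_R(v)$ by~\eqref{theta0}. If $v\geq\bar v_L$, then $\Delta=-P_R(v)$, so that $P_R(v)=0=P_L(v)$. In both cases the traces of the first item of Lemma~\ref{Ltraces} form a gas flow with $j=0$ and force $\Phi$.

Let now $\theta>0$ and $v<\bar v_L$. The state $U_-$ is a left trace with $j>0$. As $K\le1$, we have $a_Rp_+^0q(\lambda_+)=a_Lp_-^0q(\lambda_-)$, so $j_+=j_-$ by~\eqref{stag}. If $\theta<1$, then~\eqref{G1} holds. If $\theta\geq1$, we claim that $a_Lq(\Lambda)\le b$. Otherwise we would have $b<a_L$, hence $a_R\le b$, and also $\tau=1$. This would give $K\geq a_Lq(\Lambda)/b>1$. The claim shows that~\eqref{G2} holds. So $(U_-,U_+)\in\mathcal G(v)$ for every $\theta>0$.

If $G=0$, then either $\Delta=0$, or $\lambda_+=1$ and $\Delta\geq0$. By Lemma~\ref{Ltraces}, $U_+$ is a right trace and we are done.

If $G>0$, then $\theta=2$, $b=a_R$ and $K=q(1/\lambda_b)<1$. Thus $U_+$ is the state behind a shock of speed $v$ issued from a supersonic state $U_+'$ of reduced speed $\lambda_b$. Since $\Delta>0$, the state $U_+'$ is a right trace. The pair $(U_-,U_+')$ satisfies~\eqref{G1}. Its force is $\Phi$, because $\Pi$ does not jump across the shock.
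\end{proof}

\subsection{Resolution in the general case}\label{Sexist}
The force may be large when $|v|$ is large. The next lemma shows that it then has a favorable sign.

\begin{lemma}\label{Lbound}
There is a constant $C$, depending only on the data, such that $F\le C$ for every gas flow at a speed $v\le\bar v_R$, and $F\geq-C$ for every gas flow at a speed $v\geq\bar v_L$.
\end{lemma}

\begin{proof}
By reflection it suffices to treat $v\le\bar v_R$. The second item of Lemma~\ref{Ltraces}, reflected, excludes $j<0$. If $j=0$, then $p_\pm=P_R(v)=0$ and $F=0$. Let $j>0$. If $a_R<a_L$, then $F=\int pa'\le0$.

Assume that $a_R>a_L$. Along a continuous part of the profile, $q(\lambda)$ decreases and $p^0$ is constant. Hence $p$ decreases on a supersonic part and increases on a subsonic part. A supersonic part starts from $U_-=U^\sharp(v)$, whose pressure is at most $p_L$. A subsonic part ends at $U_+$, and then $\lambda_+<1$ and $\lambda_+\le\lambda_-$. As $c_*$ is conserved, this gives $u_+\le u_-\le\bar v_L$, and therefore $p_+=P_R(u_+)\le P_R(\bar v_L)$. We conclude that
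\[
F\le(a_R-a_L)\max\big(p_L,P_R(\bar v_L)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem~\ref{Texist})]
Choose $V>\max(|\bar v_L|,|\bar v_R|)$ such that $\Psi(V)>C$ and $\Psi(-V)<-C$. Let $\mathrm{pr}_I$ be the projection on an interval $I$. As in the standard treatment of variational inequalities, we consider the continuous map
\[
(v,\theta)\longmapsto\Big(\mathrm{pr}_{[-V,V]}\big(v-\Psi(v)-\Phi(v,\theta)\big),\ \mathrm{pr}_{[-2,2]}\big(\theta+G(v,\theta)\big)\Big)
\]
from $[-V,V]\times[-2,2]$ to itself. By Brouwer's theorem it has a fixed point $(v,\theta)$.

The second component shows that~\eqref{VI} holds. By Lemma~\ref{Lvi}, there is a gas flow at speed $v$ with force $F=\Phi(v,\theta)$. If $\Psi(v)+F>0$, the first component gives $v=-V$. But then $\Psi(v)+F<0$ by Lemma~\ref{Lbound}, a contradiction. In the same way, $\Psi(v)+F<0$ gives $v=V$ and a contradiction. Hence~\eqref{Psi} holds.
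\end{proof}

\subsection{Uniqueness in the subsonic case}\label{Sunique}
Let $\Omega$ be the set of pairs $(p,v)$, $p>0$, such that $U_-=U_1(p)$ is a left trace at speed $v$ with $w_->0$, $\lambda_-<1$ and $a_Lq(\lambda_-)<a_R$. This set is open. For $(p,v)\in\Omega$, let $U_+$ be the subsonic state linked to $U_-$ by~\eqref{G1}. It is a $\mathcal C^1$ function of $(p,v)$. The following lemma is proved in the appendix.

\begin{lemma}\label{Lmono}
In $\Omega$ we have $\partial_pp_+>0$ and $\partial_pu_+<0$. Moreover, $dF/dv\geq0$ along any $\mathcal C^1$ curve $v\mapsto(p(v),v)$ in $\Omega$ on which $p_+=P_R(u_+)$.
\end{lemma}

\begin{prop}\label{Pmono}
The speeds $v$ at which there is a gas flow with subsonic entry form an interval $J$. For each $v\in J$ this flow is unique, and its force $\Theta(v)$ is a continuous nondecreasing function on $J$.
\end{prop}

\begin{proof}
The function $P_L-P_R$ is nonincreasing, and its zeros form a compact interval $I=[v_0,v_0']$ with $v_0\le\bar v_L$. A flow with $j=0$ exists if and only if $v\in I$. It is then unique, and its force $(a_R-a_L)P_L(v)$ is constant on $I$.

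We turn to the flows with $j>0$ and subsonic entry. By Definition~\ref{Dgerm} and Lemma~\ref{Ltraces}, they are exactly the pairs $(U_-,U_+)$ of Section~\ref{Spar} for which $v<\bar v_L$, $0<\theta<1$ and $G(v,\theta)=0$.

\medskip
\emph{Step 1: Uniqueness at a given speed.}
Fix $v<\bar v_L$. As $\theta$ increases in $[0,1)$, $K$ increases strictly and $p_-$ decreases strictly. By Lemma~\ref{Lmono}, $\Delta$ decreases strictly as long as $K\le1$. So $G(v,\cdot)$ is strictly decreasing on the part of $[0,1]$ where $K\le1$, and it is negative on the rest. It has at most one zero in $[0,1]$, and it is positive before this zero and negative after it. By~\eqref{theta0}, there is a zero in $(0,1)$ if and only if $v$ belongs to
\[
J^+=\{v<v_0:\ G(v,1)<0\}.
\]
This zero $\theta(v)$ is continuous on $J^+$, and so is $\Theta(v)=\Phi(v,\theta(v))$.

\medskip
\emph{Step 2: The set $J^+$ is empty or is an open interval with right end $v_0$.}
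It suffices to show that $G(v,1)$ is nonincreasing on $(-\infty,\bar v_L)$. First, $K(v,1)=a_Lq(1/\Lambda(v))/a_R$ is nondecreasing, and so is $\lambda_+$.

Next, the critical speed of $U^\sharp(v)$ satisfies $dc_*/dv=-\nu\Lambda(v)\in(-1,0)$. Indeed, $(\gamma+1)c_*^2=2c_L^2+(\gamma-1)(u_L-v)^2$ if $v<u_L-c_L$, and $c_*=\nu(\bar v_L-v)$ otherwise. As $\lambda_+\le1$, it follows that $u_+=v+\lambda_+c_*$ is nondecreasing.

Finally, $p_+^0$ is nonincreasing. If $v\geq u_L-c_L$, it is a fixed multiple of $P(v,1)$. If $v<u_L-c_L$, the continuity of $\Pi$ across the shock and~\eqref{stag} give
\[
p_+^0=\frac{p_L+\rho_L(u_L-v)^2}{f(1/\Lambda(v))},
\]
where the numerator decreases and the denominator increases. Thus $p_+$ and $\Delta$ are nonincreasing, and so is $G(v,1)$.

\medskip
\emph{Step 3: The function $\Theta$ is nondecreasing on $J^+$.}
Say that $v\in J^+$ is \emph{choked} if $K(v,\theta(v))=1$. Near a speed which is not choked, the flow is given by the equation $p_+=P_R(u_+)$ in $\Omega$. By Lemma~\ref{Lmono} and the implicit function theorem, $p_-$ is a $\mathcal C^1$ function of $v$ there, and $\Theta'\geq0$.

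At a choked speed we have $a_R<a_L$, and $\lambda_-$ is the subsonic root $\lambda^\flat$ of $q(\lambda^\flat)=a_R/a_L$. The ratio $p/p_-$ in the profile then does not depend on $v$. Hence $\Theta(v)=\int pa'=-C^\flat P(v,\lambda^\flat)$ for a constant $C^\flat>0$. So the restriction of $\Theta$ to the choked speeds is increasing.

Now take $v<v'$ in $J^+$. If no speed in $[v,v']$ is choked, then $\Theta(v)\le\Theta(v')$. Otherwise there are a smallest one $v_1$ and a largest one $v_2$, and $\Theta(v)\le\Theta(v_1)\le\Theta(v_2)\le\Theta(v')$.

\medskip
\emph{Step 4: Conclusion.}
Let $v_n\in J^+$ tend to $v_0$, with $\theta(v_n)\to\theta_0$. Then $G(v_0,\theta_0)=0=G(v_0,0)$. If $v_0<\bar v_L$, Step 1 gives $\theta_0=0$. If $v_0=\bar v_L$, then $\Phi(v_0,\cdot)$ vanishes on $[0,2]$. In both cases $\Theta(v_n)$ tends to $\Phi(v_0,0)$, which is the value of the force on $I$.

By reflection, the flows with $j<0$ and subsonic entry correspond to a set $J^-$, which is empty or is an open interval with left end $v_0'$. Reflection changes the signs of both $v$ and $F$, so the force is also nondecreasing on $J^-$, and it is continuous at $v_0'$. The proposition holds with $J=J^+\cup I\cup J^-$.
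\end{proof}

\begin{proof}[Proof (Theorem~\ref{Tunique})]
By Proposition~\ref{Pmono}, the solutions with subsonic entry are in one-to-one correspondence with the zeros of $\Psi+\Theta$ in $J$. Suppose that $v<v'$ are two zeros. Since $\Theta$, $P_R^s$ and $-P_L^s$ are nondecreasing, all three are constant on $[v,v']$. A piston pressure is strictly monotone where it is positive, so $P_L^s$ and $P_R^s$ vanish on $[v,v']$. Both solid traces of both solutions are then the vacuum, which the assumption excludes.
\end{proof}

\begin{rem}
The proof gives an exact criterion. A solution with subsonic entry exists if and only if the continuous nondecreasing function $\Psi+\Theta$ takes both a nonpositive and a nonnegative value on $J$. It can then be found by two nested bisections, one on $v$ and one on $\theta$.
\end{rem}

\begin{rem}
Both theorems extend to models with $N$ gases, in which all the fractions are transported at speed $u_s$, each gas obeys the gas equations of~\eqref{BN} with its own pressure, and the solid receives the opposite of the sum of their right-hand sides (see~\cite{H07,S19}). Each gas whose fraction jumps has its own germ, and the others decouple. Equation~\eqref{Psi} becomes $\Psi+\sum_nF_n=0$, with another additive constant in $\Psi$. For existence, one applies Brouwer's theorem with one parameter $\theta_n$ for each gas. For uniqueness, one uses that $\sum_n\Theta_n$ is nondecreasing on the interval $\bigcap_nJ_n$.
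\end{rem}

\section{Several solutions and unavoidable vacuum}\label{Ssharp}
The duct problem is known to have up to three solutions near resonance~\cite{LT03,AW04b}. In~\eqref{BN}, uniqueness can also fail for another reason: when the gas crosses the contact at supersonic speed, the force is a decreasing function of $v$.

\begin{prop}\label{Ptwo}
Let $(U_L,U_R)\in\mathcal G(0)$ be any pair of supersonic gas states with $j>0$. There are solid data for which the Riemann problem has two distinct solutions without vacuum. In both of them $u_g-u_s>c_g$ everywhere.
\end{prop}

\begin{proof}
For $v$ near $0$, the state $U_L$ is a left trace. Let $U_+(v)$ be the supersonic state linked to it by~\eqref{G1}. It is close to $U_+(0)=U_R$. So $W(\cdot;U_+(v),U_R)$ consists of weak waves, all faster than $v$, and $U_+(v)$ is a right trace. By~\eqref{left} and~\eqref{dF} in the appendix, with $X=0$ and $\dot v=1$, the force $F(v)$ of this flow satisfies
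\[
F'(v)=-\frac{j\,(w_+-w_-)^2}{w_+w_-}<0 .
\]
Take the solid at rest, with the same density $\varrho$ on both sides, and with positive pressures such that~\eqref{balance} holds for $v=0$. By scaling, $\Psi(v)=\Psi_1(\sqrt\varrho\,v)$, where $\Psi_1$ is strictly increasing, does not depend on $\varrho$, and satisfies $\Psi_1(0)=-F(0)$. For small $v_1>0$ there is thus $y>0$ such that $\Psi_1(y)=-F(v_1)$, and $y\to0$ as $v_1\to0$. We choose $\varrho=(y/v_1)^2$. Then~\eqref{Psi} holds both for $v=0$ and for $v=v_1$. If $v_1$ is small enough, the solid pressures remain positive and $u_g-u_s>c_g$ everywhere.
\end{proof}

Vacuum has to be allowed in Theorem~\ref{Texist}, even when each phase is initially uniform and at rest.

\begin{prop}\label{Pvac}
Let $\beta\geq0$ and $a_L\ne a_R$. Take the gas at rest, in the same state on both sides, and the solid in the state $(\rho_s,u_s,p_s)=(1,0,\eta)$ on both sides. If $\eta>0$ is small enough, then in every solution one of the solid traces is the vacuum.
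\end{prop}

\begin{proof}
Let $v_*=\min(c_L,\bar v_L)/2$, and consider a gas flow with $|v|\le v_*$ and $j\geq0$. By Lemma~\ref{Ltraces}, $\lambda_-\le1$ and $p_-\geq P(v_*,1)>0$. A supersonic part of the profile can only occur if $\lambda_-=1$ and $a_R>a_L$, and $q(\lambda)\geq a_L/a_R$ on it. So $\lambda$ stays away from $\nu^{-1/2}$, and a shock multiplies $p^0$ by at least $a_L/a_R$. The pressure in the profile is therefore bounded below by a constant $\delta>0$, which depends only on the gas data and on $a_L$, $a_R$. By reflection, the same holds when $j<0$. Hence $F/(a_R-a_L)\geq\delta$ for all the gas flows with $|v|\le v_*$.

If neither solid trace is the vacuum, then $|v|<2c_s/(\gamma_s-1)=O(\sqrt\eta)$, and both solid traces have a pressure of order $O(\eta)$. For small $\eta$ we obtain
\[
\frac{\Psi(v)+F}{a_R-a_L}\geq\beta+\delta-O(\eta)>0,
\]
which contradicts~\eqref{Psi}.
\end{proof}

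\appendix
\section{Proof of Lemma~\ref{Lmono}}
Along the $1$-wave curve, we set
\[
k=-\gamma p\,u_1'(p),\qquad \kappa=\tfrac12\big(1-c_1^2\rho_1'(p)\big).
\]
The coefficient $\kappa$ measures the variation of the entropy.

\medskip
\emph{Step 1: Inequalities on the wave curve.} We claim that in $\Omega$,
\begin{equation}\label{ineq}
\kappa\geq0,\qquad k>w_-,\qquad B:=c_-^2-kw_--\kappa w_-^2>0 .
\end{equation}
If $p\le p_L$, then $k=c_-$ and $\kappa=0$, and the claim follows from $0<w_-<c_-$. If $p>p_L$, the shock is slower than $v$, so that $0<w_-<z:=m/\rho_1$. Set
\[
r=\frac{p_L}{p}\in(0,1),\qquad n=\gamma+1+(\gamma-1)r,\qquad d=\frac{(\gamma+1)(1-r)}{2n}>0 .
\]
From~\eqref{shock} we compute
\[
\frac{z^2}{c_-^2}=\frac{\gamma-1+(\gamma+1)r}{2\gamma}=1-\frac{nd}{\gamma},\qquad \frac{kz}{c_-^2}=1-d,\qquad 2\kappa=\frac{(\gamma^2-1)(1-r)^2}{n\,(\gamma-1+(\gamma+1)r)} .
\]
Thus $\kappa\ge0$. Since $n>\gamma$, we get $k>z>w_-$. Finally,
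\[
B>c_-^2-kz-\kappa z^2=c_-^2\,d\left(1-\frac{(\gamma-1)(1-r)}{2\gamma}\right)>0 .
\]
This proves~\eqref{ineq}. In particular, $A:=k-w_-+\kappa w_-$ is positive.

\medskip
\emph{Step 2: Variations across the contact.} Consider a $\mathcal C^1$ family of pairs in the germ with $j>0$, satisfying~\eqref{G1}, and with $U_-=U_1(p)$. We denote the derivative along the family by a dot, and we set
\[
X_\pm=\frac{\dot p_\pm}{\gamma p_\pm},\qquad X=X_-,\qquad \omega_\pm=\dot w_\pm-\kappa w_\pm X .
\]
The entropy is the same on both sides, so $\dot\rho_\pm/\rho_\pm=X_\pm-2\kappa X$. The quantities
\[
\mathcal J=\frac{\dot j}{j}+\kappa X,\qquad \mathcal H=\dot H-2\kappa HX
\]
are also the same on both sides. The terms in $\kappa$ are suggested by the substitution principle of Munk and Prim~\cite{MP47}. Differentiating the definitions of $j$ and $H$, and the identity $\Pi=ap+jw$, we find
\begin{equation}\label{var}
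w_\pm\mathcal J=w_\pm X_\pm+\omega_\pm,\qquad \mathcal H=c_\pm^2X_\pm+w_\pm\omega_\pm,\qquad \dot\Pi_\pm=j\Big(\frac{\mathcal H}{w_\pm}+w_\pm\mathcal J\Big).
\end{equation}
On the left we have $\dot w_-=-kX-\dot v$, and hence
\begin{equation}\label{left}
w_-\mathcal J=-AX-\dot v,\qquad \mathcal H=BX-w_-\dot v .
\end{equation}
The last identity of~\eqref{var} gives
\begin{equation}\label{dF}
\dot F=\frac{j\,(w_+-w_-)}{w_+w_-}\,\big(w_+w_-\mathcal J-\mathcal H\big).
\end{equation}
The identities of this step do not require the states to be subsonic.

\medskip
\emph{Step 3: Variation at a fixed speed.} In $\Omega$, take $\dot v=0$ and $X=1$. By~\eqref{var} and~\eqref{left},
\[
(c_+^2-w_+^2)X_+=\mathcal H-w_+^2\mathcal J=B+\frac{w_+^2A}{w_-}>0 .
\]
Thus $X_+>0$, and
\[
\dot u_+=w_+(\mathcal J-X_++\kappa)=-w_+\Big(\frac{k-w_-}{w_-}+X_+\Big)<0 .
\]
This is the first part of the lemma.

\medskip
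\emph{Step 4: Variation of the force.} Take $\dot v=1$, and assume that $p_+=P_R(u_+)$ along the curve. Then $\dot u_+=k_+X_+$, with $k_+=\gamma p_+/P_R'(u_+)>0$, and $\omega_+=k_+X_+-1-\kappa w_+X$. Set
\[
\mu=\frac{c_+^2+k_+w_+}{k_++w_+} .
\]
We have $\mu>w_+$, since $U_+$ is subsonic. Eliminating $X_+$ from~\eqref{var} yields
\[
\mathcal H-\mu w_+\mathcal J=(\mu-w_+)(1+\kappa w_+X).
\]
We insert~\eqref{left} and multiply by $w_-$. This gives $DX=-(w_+-w_-)(w_-+\mu)$, where
\[
D=w_-B+\mu w_+A-(\mu-w_+)\kappa w_+w_-=w_-B+\mu w_+(k-w_-)+\kappa w_+^2w_- .
\]
The second expression is positive by~\eqref{ineq}. Using~\eqref{left} once more, we get
\[
w_+w_-\mathcal J-\mathcal H=-(w_+A+B)X-(w_+-w_-)=(w_+-w_-)\,\frac{(w_+A+B)(w_-+\mu)-D}{D}.
\]
With the first expression of $D$, formula~\eqref{dF} becomes
\[
\frac{dF}{dv}=\frac{j\,(w_+-w_-)^2}{w_+w_-}\cdot\frac{w_+w_-A+\mu B+(\mu-w_+)\kappa w_+w_-}{D}\geq0 .
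\]
The lemma is proved. \qed

\end{document}
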